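\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\K}{\mathcal K}
\newcommand{\Pool}{\mathcal P}

\title{A Dichotomy for Enumerating Minimal Generalized Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with a set of demands, each of which restricts how a few terminals may be distributed among connected components. We study the enumeration of all minimal sets of edges or nodes whose removal satisfies the demands. Multicuts, Steiner multicuts, requirement cuts and disjunctive multicuts are examples. Minimal multicuts are known to be enumerable in incremental polynomial time, and Kurita and Kobayashi (2020) left the case of Steiner edge multicuts open.

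We classify the problem for every finite set of demand types, that is, for every finite equality constraint language. Either both the edge and node versions can be solved in incremental polynomial time, or neither can be solved in output-polynomial time unless $\mathrm P=\mathrm{NP}$. An explicit finite condition distinguishes the two cases. In particular, minimal Steiner multicuts can be enumerated in incremental polynomial time for terminal sets of size at most three, whereas the problem is intractable for sets of size four.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with some distinguished vertices, called terminals. A cut problem asks us to delete edges or non-terminal vertices so that the terminals fall apart in a prescribed way. A \emph{multicut} separates each of several given pairs. A \emph{Steiner multicut}~\cite{KPRT} splits each of several given sets, and a \emph{requirement cut}~\cite{NR} splits each set into at least a given number of parts. A \emph{disjunctive multicut}~\cite{OW} separates at least one pair from each of several lists.

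These notions have a common description. A \emph{requirement} of arity $k$ is a nonempty set $R$ of partitions of $[k]=\{1,\dots,k\}$, and a \emph{language} $\Gamma$ is a finite set of requirements. A \emph{demand} over $\Gamma$ is an expression $R(t_1,\dots,t_k)$, where $R\in\Gamma$ and $t_1,\dots,t_k$ are terminals, not necessarily distinct. A coloring of the terminals satisfies the demand if grouping the indices $i$ by the color of $t_i$ gives a partition in $R$. A set $M$ of edges (resp.\ non-terminal vertices) is an \emph{edge} (resp.\ \emph{node}) \emph{$\Gamma$-cut} if the components of $G-M$ can be colored, with any number of colors, so that all the given demands are satisfied. In the four examples above, one may simply give every component its own color.

Languages in this sense are the \emph{equality constraint languages}. Bodirsky and K\'ara~\cite{BK} classified their satisfiability problems, and Osipov and Wahlstr\"om~\cite{OW} classified the parameterized complexity of deleting a minimum number of constraints. Our subject is the enumeration of all inclusion-wise \emph{minimal} $\Gamma$-cuts. An enumeration algorithm is \emph{output-polynomial} if its total running time is polynomial in the input size and the number of solutions. It runs in \emph{incremental polynomial time} if it finds each new solution, or terminates, in time polynomial in the input size and the number of solutions found so far~\cite{JYP}.

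Khachiyan et al.~\cite{KBBEGM} enumerated minimal edge multicuts in incremental polynomial time. Kurita and Kobayashi~\cite{KK} extended this to node multicuts and achieved polynomial delay for multiway cuts. They also reduced the enumeration of minimal hypergraph transversals to that of minimal Steiner node multicuts, and asked for the complexity of the edge version. Their reduction leaves a wide gap even for the node version. Minimal transversals can be enumerated in output-quasi-polynomial time~\cite{FK}, and the recent superpolynomial lower bound~\cite{KKW} is conditional on the Exponential Time Hypothesis. Moreover, the reduction gives no hardness for terminal sets of bounded size, since hypergraphs of bounded rank are tractable~\cite{EG}.

We determine the complexity for every language. The statement uses three notions defined in Section~\ref{sec:prelim}. Informally, a requirement $R$ is \emph{negative} if, after identifying the terminals that it always forces to be equal, one obtains a requirement $R^*$ that further cutting cannot destroy. A \emph{double switch} is a way to violate $R^*$ on one or two paths such that two interior groups of terminals are both essential and cutting any edge repairs the violation.

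\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language. Minimal edge $\Gamma$-cuts and minimal node $\Gamma$-cuts can be enumerated in incremental polynomial time if
\begin{enumerate}
\item[(a)] every $R\in\Gamma$ contains the partition with one block, or
\item[(b)] every $R\in\Gamma$ is negative and $R^*$ has no double switch.
\end{enumerate}
Otherwise, neither problem has an output-polynomial algorithm unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

The condition can be checked by a finite search. Applying it to Steiner multicuts answers the question of Kurita and Kobayashi and gives the exact threshold.

\begin{theorem}\label{thm:steiner}
Minimal Steiner edge and node multicuts can be enumerated in incremental polynomial time if every terminal set has at most three vertices. For sets of four vertices, neither problem has an output-polynomial algorithm unless $\mathrm P=\mathrm{NP}$. The edge version is hard even on series-parallel graphs.
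\end{theorem}

This is the case $\rho=2$ of a threshold for requirement cuts.

\begin{theorem}\label{thm:req}
Fix $2\le\rho\le k$, and suppose that each terminal set has $k$ vertices and must meet at least $\rho$ components. If $\rho\ge k-1$, minimal edge and node requirement cuts can be enumerated in incremental polynomial time. If $\rho\le k-2$, neither problem has an output-polynomial algorithm unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

The main part of Theorem~\ref{thm:main} is the algorithm for case (b). The algorithms in \cite{KBBEGM,KK} traverse a graph of solutions, modifying one solution at a time. We instead assemble a new solution from pieces of the known ones. The analysis considers a lightest feasible set that is not contained in the complement of any known cut. Apart from an easy case, this set consists of a bounded number of vertices and long paths. The absence of double switches lets us treat the paths independently. We then cover each path by a piece of a known solution and a suffix found by dynamic programming, whose states are themselves built from known solutions.

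Combining a bounded number of known solutions is an idea from algorithms for hypergraphs of bounded rank or conformality~\cite{EG,BEGK}. Those algorithms do not apply here, because the obstructions to feasibility contain arbitrarily long paths. Our hardness proof follows the scheme of Lawler, Lenstra and Rinnooy Kan~\cite{LLR}, in which an unsatisfiable formula yields only a few solutions. Brosse et al.~\cite{Brosse} used this scheme for the related problem of inclusion-wise minimal separators. Our gadget adapts the reduction for paths avoiding forbidden pairs~\cite{GMO}.

\section{Preliminaries}\label{sec:prelim}

Input graphs may be disconnected and may have loops and parallel edges. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. For partitions $\pi$ and $\sigma$, we write $\pi\le\sigma$ if $\pi$ refines $\sigma$. Their \emph{meet} is their coarsest common refinement.

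A requirement $R$ is \emph{monotone} if $\pi\le\sigma\in R$ implies $\pi\in R$. When all requirements are monotone, $M$ is a cut if and only if giving distinct colors to the components of $G-M$ satisfies all demands.

A requirement $R$ is \emph{negative} if it has a least member $\pi_0$, and $\pi_0\le\pi\le\sigma\in R$ implies $\pi\in R$. In this case, we regard the members of $R$ as partitions of the set of blocks of $\pi_0$ and denote the resulting requirement by $R^*$. It is monotone. Every monotone requirement is negative and satisfies $R^*=R$.

Let $F$ be a forest and let $f\colon[k]\to V(F)$. For a spanning subgraph $F'$ of $F$, let $\pi(F')$ be the partition of $[k]$ in which $i$ and $j$ share a block if and only if $f(i)$ and $f(j)$ are connected in $F'$.

\begin{definition}\label{def:switch}
Let $R$ be a monotone requirement of arity $k$. Let $F$ consist of any number of isolated nodes and of two paths $(a,p,b)$ and $(c,q,d)$, which are either disjoint or share only the node $b=c$. Let $f\colon[k]\to V(F)$. The pair $(F,f)$ is a \emph{double switch} of $R$ if
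\begin{enumerate}
\item[(S1)] $\pi(F)\notin R$;
\item[(S2)] $\pi(F-e)\in R$ for each of the four edges $e$ of $F$; and
\item[(S3)] for each $x\in\{p,q\}$, turning every index in $f^{-1}(x)$ into a singleton block changes $\pi(F)$ into a member of $R$.
\end{enumerate}
\end{definition}

Two examples will be used later. Let $\mathrm{NAE}_4$ be the requirement that $x_1,\dots,x_4$ are not all equal, and let $\mathrm{OR}_2$ be the requirement $x_1\ne x_2\lor x_3\ne x_4$. Both have the double switch in which $b=c$ and $f$ maps $1,2,3,4$ to $a,d,p,q$, respectively.

The following proposition lets us treat edge and node cuts together.

\begin{proposition}\label{prop:normal}
Let $U$ be the set of deletable elements of an edge or node instance. In polynomial time, we can construct a graph $H$ on $U$ and a possibly empty clique $K_t$ of $H$ for each terminal $t$ with the following property. For every $M\subseteq U$, distinct terminals $s,t$ are connected in $G-M$ if and only if a component of $H[U\setminus M]$ meets both $K_s$ and $K_t$. In the node case, adjacent terminals are identified beforehand, which does not change the cuts.
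\end{proposition}

\begin{proof}
In the edge case, let $H$ be the line graph and let $K_t$ be the set of edges at $t$. In the node case, let $K_t=N_G(t)$, make each $K_t$ a clique, and remove the terminals. In either case, walks between terminals in $G-M$ translate into walks between their cliques in $H[U\setminus M]$, and conversely.
\end{proof}

As observed in \cite{KK}, the edge version also reduces to the node version. Take the line graph and add each terminal $t$ as a new vertex adjacent to $K_t$. Every $M\subseteq E$ induces the same partition of the terminals in both instances. It therefore suffices to prove hardness for edge cuts.

\section{Incremental polynomial time enumeration without double switches}\label{sec:algo}

In this section, $\Gamma$ is a language of monotone requirements without double switches, and $r\ge2$ is an upper bound on their arities. We work in the graph $H$ of Proposition~\ref{prop:normal}, with $n=|U|$, and $N(\cdot)$ denotes open neighborhoods in $H$. A set $X\subseteq U$ is \emph{feasible} if $U\setminus X$ is a cut. Subsets of feasible sets are feasible, and our task is to enumerate the maximal feasible sets.

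We first describe which vertices are responsible for a violation. Let $S\subseteq Y\subseteq U$. Terminals $s$ and $t$ are \emph{linked by $(S,Y)$} if $s=t$ or a component of $H[Y]$ meets both $K_s\cap S$ and $K_t\cap S$. This is an equivalence relation because each $K_t$ is a clique. We say that $S$ is \emph{bad in $Y$} if coloring the terminals by their equivalence classes violates a demand. Thus $Y$ is infeasible if and only if $Y$ is bad in $Y$. We use two facts repeatedly.
\begin{enumerate}
\item[(B1)] Let $S$ be bad in $Y$ and let $S\subseteq S'\subseteq Y'$. If any two vertices of $S$ that are connected in $H[Y]$ are also connected in $H[Y']$, then $S'$ is bad in $Y'$.
\item[(B2)] An inclusion-wise minimal bad set in $Y$ has at most $r$ vertices.
\end{enumerate}
The first follows from monotonicity. For the second, keep one vertex of each nonempty set $K_t\cap S$, where $t$ ranges over the terminals of a violated demand.

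A vertex $g\in Y$ is a \emph{gate} of $Y$ if it has exactly two neighbors in $Y$, these neighbors lie in different components of $H[Y-g]$, and $Y-g$ is feasible. Given a set $D$ of gates, subdivide every edge of $H[Y]$ once and delete $D$. We call the remaining components \emph{chambers}. The subdivision only serves to put a chamber between two adjacent gates. Regard each gate in $D$ as an edge joining its two neighboring chambers. All these edges are bridges, so they form a forest, the \emph{chamber forest}. A chamber is \emph{inner} if its degree in this forest is at least two.

The next lemma is the only place where we use the absence of double switches.

\begin{lemma}\label{lem:chamber}
Let $S$ be a minimal bad set in $Y$, and let $D$ be a set of gates of $Y$ disjoint from $S$. Then $S$ meets at most one inner chamber.
\end{lemma}

\begin{proof}
Let $R(t_1,\dots,t_k)$ be a demand violated by $(S,Y)$. If $K_{t_i}\cap S$ is nonempty, then it is a clique disjoint from $D$ and lies in one chamber. Place the index $i$ at this chamber. For each remaining terminal $t$, add an isolated node to the chamber forest and place there all indices $i$ with $t_i=t$. The resulting forest induces on $[k]$ the partition given by $(S,Y)$, which is not in $R$. Deleting the edge corresponding to $g\in D$ yields the partition given by $(S,Y-g)$. This partition is in $R$ because $Y-g$ is feasible.

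Suppose that $S$ meets distinct inner chambers $p$ and $q$. Select two edges at each of them. If they lie in the same tree, include the first and last edges of the path between them. Contract all unselected edges, and keep the names $p$ and $q$ for the nodes containing these chambers. If $p$ and $q$ are adjacent, subdivide the edge between them by a node carrying no index. We obtain a pair $(F,f)$ of the shape required in Definition~\ref{def:switch}, and it satisfies (S1) and (S2).

Let $S_p\ne\emptyset$ be the part of $S$ lying in the chambers contracted into $p$. By minimality, $S\setminus S_p$ is not bad in $Y$. Turning the indices of $f^{-1}(p)$ into singletons in $\pi(F)$ gives a refinement of the partition given by $(S\setminus S_p,Y)$, and hence a member of $R$. The same holds for $q$. Thus (S3) holds and $R$ has a double switch, a contradiction.
\end{proof}

We now describe the algorithm. Let $\K$ be the family of maximal feasible sets found so far. A feasible set is \emph{new} if it is contained in no member of $\K$. A further solution exists if and only if a new set exists, and any new set can be extended greedily to such a solution.

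Number the vertices as $u_1,\dots,u_n$, and give $S\subseteq U$ the weight $\sum_{u_i\in S}2^i$. Distinct sets have distinct weights. Let $\comp(Y,S)$ be the union of the components of $H[Y]$ that meet $S$. A set is \emph{simple} if it is the value of an expression of size at most $\gamma$ built from $\emptyset$, $U$, singletons and members of $\K$ by the operations
\[
\cup,\qquad \cap,\qquad \setminus,\qquad N(\cdot),\qquad \comp(\cdot,\cdot).
\]
Here $\gamma\ge4r^2+1$ is a constant depending only on $r$, chosen large enough for the expressions that occur below. A value $\gamma=O(r^5)$ suffices.

A \emph{state} is a quadruple $(Y,A,I,O)$ of simple sets. A set $\tau$ \emph{fits} this state if $I\subseteq\tau\subseteq O$, the graph $H[\tau]$ is connected, and $A\cup\tau$ is a subset of $Y$ that is not bad in $Y$. Algorithm~\ref{alg:next} builds a pool $\Pool$ of sets, keeping one set per state in each round. It then tests all small unions of members of $\Pool$.

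\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Finding a maximal feasible set outside $\K$.}\label{alg:next}
$\Pool_0\gets$ the family of simple sets\;
\For{$h=1,\dots,n$}{
  $\Pool_h\gets\emptyset$\;
  \ForEach{state $\kappa$}{
    Among the sets $\tau+v$ with $\tau\in\Pool_{h-1}$ and $v\in U$ that fit $\kappa$, add the lightest one to $\Pool_h$, if there is any\;
  }
}
$\Pool\gets\Pool_0\cup\dots\cup\Pool_n$\;
\ForEach{union $X$ of at most $\gamma$ members of $\Pool$}{
  \lIf{$X$ is new}{\Return a maximal feasible superset of $X$}
}
\Return ``no further solution''\;
\end{algorithm}

Suppose that a new set exists, and let $W$ be the lightest one. We will show that one of the tested unions is a feasible superset of $W$, and is therefore new. The set $W$ is used only in the analysis.

For every $w\in W$, choose $X_w\in\K$ containing $W-w$. Then $w\notin X_w$. Call $w$ \emph{special} if $N(w)\cap W$ meets at most one component of $H[X_w]$.

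\begin{lemma}\label{lem:special}
If there are more than $r$ special vertices, then $W$ has a simple feasible superset.
\end{lemma}

\begin{proof}
For a special vertex $w$, let $C_w$ be the component of $H[X_w]$ containing $N(w)\cap W$, or let $C_w=\emptyset$ if $N(w)\cap W=\emptyset$. Take a set $D$ of $r+1$ special vertices and define
\[
Y=\bigcap_{w\in D}\bigl((X_w+w)\setminus(N(w)\setminus C_w)\bigr).
\]
This set is simple and contains $W$. If it is infeasible, then by (B2) some bad set $S$ in $Y$ misses a vertex $w\in D$. We have $Y-w\subseteq X_w$, and all neighbors of $w$ in $Y$ belong to $C_w$. Hence vertices of $S$ that are connected in $H[Y]$ are also connected in $H[X_w]$. By (B1), $X_w$ is infeasible, a contradiction.
\end{proof}

From now on, we assume that there are at most $r$ special vertices. A vertex of $W$ is \emph{ordinary} if it is not special and has degree two in $H[W]$.

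\begin{lemma}\label{lem:shape}
The graph $H[W]$ has at most $r$ components, maximum degree at most $r$, and at most $4r$ non-ordinary vertices.
\end{lemma}

\begin{proof}
Every non-special vertex is a cut vertex of $H[W]$, so there are at most $r$ non-cut vertices. Each component contains one of them. The component of a vertex of degree $\delta$ has a spanning tree with at least $\delta$ leaves, and these leaves are non-cut vertices. This proves the first two bounds.

Consider the incidence forest between the vertices of $H[W]$ and its blocks with at least one edge. Its leaves are non-cut vertices of $H[W]$. In a forest with at most $r$ leaves, the degrees of the nodes of degree at least three sum to at most $3r$. A vertex of degree at least three in $H[W]$ lies in at least three blocks or in a block with at least three vertices. There are thus at most $3r$ such vertices. All other non-ordinary vertices are special.
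\end{proof}

The ordinary vertices are cut vertices of degree two, so they induce a union of paths, which we call \emph{runs}. Each run is attached to non-ordinary vertices by two edges. Hence there are at most $2r^2$ runs. In a run with at least $3r$ vertices, call the first $r$ and the last $r$ vertices \emph{guards}, and call the remaining path a \emph{segment}. Let $W_1,\dots,W_m$ be the segments, and let
\[
A=W\setminus(W_1\cup\dots\cup W_m).
\]
Then $m\le2r^2$ and $|A|=O(r^3)$. In particular, $A$ is simple.

For $w\in W$ and $D\subseteq W$, define
\[
Z_w=(X_w+w)\setminus(N(w)\setminus W),\qquad Z_D=\bigcap_{w\in D}Z_w,
\]
with $Z_\emptyset=U$. These sets contain $W$. Since $|N(w)\cap W|\le r$, the set $Z_w$ has an expression of size $O(r)$. Note that an ordinary vertex $w$ is a gate of every set $Y$ with $W\subseteq Y\subseteq Z_w$.

\begin{lemma}\label{lem:separate}
For distinct components $C$ and $C'$ of $H[W]$, there is a set $D\subseteq C$ of size $O(r^2)$ such that $C$ and $C'$ lie in different components of $H[Z_D]$.
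\end{lemma}

\begin{proof}
The ordinary vertices of $C$ are gates of $W$. Consider the tree of chambers into which they divide $C$. For each such vertex $w$, its two neighbors in $W$ lie in different components of $H[X_w]$, while $C'$ lies in a single component. Hence one of the two neighbors, say $u_w$, is not connected to $C'$ in $H[X_w]$. Orient the tree edge $w$ away from the side of $u_w$.

The oriented tree has a sink. Let $D$ consist of the vertices of $C$ in this chamber and the gates incident with it. The set $D$ is nonempty, and $|D|=O(r^2)$ by Lemma~\ref{lem:shape}. Every edge of $H[W]$ leaving $D$ has the form $wu_w$ for one of these gates $w$.

Suppose that $C$ and $C'$ are connected in $H[Z_D]$. Take a shortest path from $C'$ to $D$ in this graph. Let $w\in D$ be its last vertex and let $u$ be the preceding one. Since $u\in N(w)\cap Z_w\subseteq W$, we have $u=u_w$. The part of the path before $w$ lies in $X_w$, contrary to the choice of $u_w$.
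\end{proof}

Let $A'$ be the union of $A$ and one set $D$ from Lemma~\ref{lem:separate} for each pair of components. From now on, fix $Y=Z_{A'}$. This is a simple superset of $W$, every guard is a gate of $Y$, and
\begin{equation}\label{eq:same}
\text{two vertices of $W$ are connected in $H[Y]$ if and only if they are connected in $H[W]$.}
\end{equation}
Call a set $S\subseteq Y$ \emph{safe} if $A\cup S$ is not bad in $Y$. By (B1), subsets of safe sets are safe, and $A\cup S$ is feasible whenever $S$ is safe. By (B1) and \eqref{eq:same}, $W$ is safe.

Let $Y_i$ be the component of $H[Y\setminus A]$ containing $W_i$. It is simple, since it is determined by $Y$, $A$ and one vertex of $W_i$. The next lemma shows that these components can be treated independently.

\begin{lemma}\label{lem:independent}
The sets $Y_1,\dots,Y_m$ are pairwise disjoint. If $S_i\subseteq Y_i$ is safe for each $i$, then $S_1\cup\dots\cup S_m$ is safe.
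\end{lemma}

\begin{proof}
Let $i\ne j$, and let $g$ and $g'$ be any guards at opposite ends of $W_i$. We claim that $\{g,g'\}$ separates $W_i$ from $W_j$ in $H[Y]$. If the two segments lie in different components of $H[W]$, this follows from \eqref{eq:same}. Otherwise, a path between them in $H[W]$ passes through $g$ or $g'$. The segments then lie on opposite sides of this gate of $Y$. This proves the claim and the disjointness.

Suppose that $A\cup S_1\cup\dots\cup S_m$ contains a minimal bad set $S$ in $Y$. Since the empty set and each $S_i$ are safe, $S$ meets two distinct sets $Y_i$ and $Y_j$. By (B2), $|S\cap A|\le r-2$. We can therefore choose a guard outside $S$ at each end of $W_i$ and at each end of $W_j$. With respect to these four gates, $Y_i$ lies in a chamber incident with the two chosen guards of $W_i$, and likewise for $Y_j$. Both chambers are inner, and they are distinct by the claim. This contradicts Lemma~\ref{lem:chamber}.
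\end{proof}

It remains to cover a single segment by a safe set. Fix $i$, and let $v_1,\dots,v_\ell$ be the vertices of $W_i$ in order. Then $\ell\ge r$. Put $J=\ell-r+1$, and for $1\le j\le J$ define
\begin{align*}
B_j&=\{v_j,\dots,v_{j+r-1}\},& Y^j&=Y\cap Z_{B_j},\\
L_j&=\comp\bigl((Y_i\cap Y^j)\setminus B_j,\{v_1\}\bigr),&
L'_j&=\comp\bigl((Y_i\cap Y^j)\setminus B_j,\{v_\ell\}\bigr).
\end{align*}
All four sets are simple. The guards and the vertices of $B_j$ are gates of $Y^j$. The set $L_j$ contains the part of $W_i$ before $B_j$, and $L'_j$ contains the part after $B_j$. These two sets are disjoint because $v_j$ is a gate. Note that $L_1=L'_J=\emptyset$.

\begin{lemma}\label{lem:glue}
Let $\alpha\subseteq L_j$ and $\beta\subseteq L'_j$. If $\alpha\cup B_j$ and $B_j\cup\beta$ are safe, then $\alpha\cup B_j\cup\beta$ is safe.
\end{lemma}

\begin{proof}
Otherwise, $A\cup\alpha\cup B_j\cup\beta$ contains a minimal bad set $S$ in $Y$, and $S$ meets both $\alpha$ and $\beta$. We have $W\subseteq Y^j\subseteq Y$, and every vertex of $S$ is connected to $W$ in $H[Y^j]$. By \eqref{eq:same}, the components of $H[Y^j]$ and of $H[Y]$ partition $S$ in the same way. Thus $S$ is also a minimal bad set in $Y^j$.

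At most $r-2$ vertices of $S$ lie outside $\alpha\cup\beta$. We can therefore choose, outside $S$, a guard $g$ before $v_1$, a vertex $g'\in B_j$, and a guard $g''$ after $v_\ell$. Consider the chambers of $Y^j$ for these three gates. The set $L_j$ lies in the chamber between $g$ and $g'$, and $L'_j$ lies in the chamber between $g'$ and $g''$. Hence $S$ meets two inner chambers, contrary to Lemma~\ref{lem:chamber}.
\end{proof}

We now use the weight of $W$. The dynamic program recovers longer and longer suffixes of $W_i$ as long as they have no lighter replacement. Once a lighter replacement exists, it shows that the remaining prefix is covered by a suitable known solution.

\begin{lemma}\label{lem:cover}
There is a safe set $S_i$ with $W_i\subseteq S_i\subseteq Y_i$ that is a union of at most two members of $\Pool$.
\end{lemma}

\begin{proof}
For $1\le j\le J$, the suffix $\sigma_j=\{v_j,\dots,v_\ell\}$ fits the state
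\[
\kappa_j=(Y,\ A,\ B_j+v_\ell,\ B_j\cup L'_j).
\]
The simple set $\sigma_J=B_J$ is the only set fitting $\kappa_J$. Let $h$ be the least index such that, for every $j$ with $h\le j\le J$, the suffix $\sigma_j$ is the lightest of all sets fitting $\kappa_j$. Since $\sigma_j=\sigma_{j+1}+v_j$, downward induction gives $\sigma_j\in\Pool_{J-j}$ for $h\le j\le J$. If $h=1$, we take $S_i=\sigma_1$.

Suppose that $h>1$, and put $j=h-1$. Some set $\tau$ lighter than $\sigma_j$ fits $\kappa_j$. By Lemma~\ref{lem:glue}, the set $\{v_1,\dots,v_{j-1}\}\cup\tau$ is safe. By Lemma~\ref{lem:independent},
\[
W'=(W\setminus\sigma_j)\cup\tau
\]
is therefore feasible. It is lighter than $W$, so it is contained in some $X\in\K$.

Let $C=Y_i\cap\comp(X,\{v_1\})$. We claim that $C$ is safe. The set $\tau$ is connected and contains both ends of $\sigma_j$. Hence any two vertices of $A+v_1$ that are connected in $H[W]$ are connected in $H[W']$, and thus in $H[X]$. Moreover, every vertex of $C$ is connected to $v_1$ in both $H[Y]$ and $H[X]$. By \eqref{eq:same}, any two vertices of $A\cup C$ that are connected in $H[Y]$ are connected in $H[X]$. Since $X$ is feasible, the claim follows from (B1).

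The set $C$ contains $\{v_1,\dots,v_{j-1}\}\cup B_j$. Put $\alpha=C\cap L_j$. Both $\alpha\cup B_j\subseteq C$ and $\sigma_j\subseteq W$ are safe. By Lemma~\ref{lem:glue}, so is
\[
S_i=\alpha\cup\sigma_j=(\alpha+v_j)\cup\sigma_h.
\]
We have $W_i\subseteq S_i\subseteq Y_i$, the set $\alpha+v_j$ is simple, and $\sigma_h\in\Pool$.
\end{proof}

\begin{theorem}\label{thm:algo}
Let $\Gamma$ be a language of monotone requirements without double switches. Repeated calls to Algorithm~\ref{alg:next} enumerate the minimal edge or node $\Gamma$-cuts in incremental polynomial time.
\end{theorem}

\begin{proof}
Every returned set is a maximal feasible set outside $\K$. Conversely, suppose that such a set exists, and let $W$ be as above. If Lemma~\ref{lem:special} applies, a member of $\Pool_0$ is new. Otherwise, take the sets $S_i$ from Lemma~\ref{lem:cover}. By Lemma~\ref{lem:independent}, the set $A\cup S_1\cup\dots\cup S_m$ is feasible. It contains $W$ and is a union of at most $2m+1\le\gamma$ members of $\Pool$. In both cases, the algorithm returns a solution.

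There are $(n+|\K|+2)^{O(\gamma)}$ expressions for simple sets, so the number of states is polynomial in $n+|\K|$. Each of the $n$ rounds keeps at most one set per state. Hence the pool and the number of tested unions are also polynomially bounded. Every test takes polynomial time.
\end{proof}

\section{Hardness of enumeration with a double switch}\label{sec:hard}

Let $R$ be a monotone requirement of arity $k$ with a double switch $(F,f)$. Let $\varphi$ be a CNF formula in which every clause has two or three literals and every variable occurs at most three times. Satisfiability of such formulas is NP-complete~\cite{Tovey}.

A \emph{bundle} consists of two vertices joined by two or three internally disjoint paths, called its \emph{branches}. We construct a graph $G$, starting with $a,b,c,d$ and the isolated nodes of $F$, where $b=c$ if this holds in $F$. Join $a$ to $b$ by a series of bundles, one for each variable, with one branch for each truth value. Join $c$ to $d$ by a series of bundles, one for each clause, with one branch for each literal. The bundles are the blocks of $G$.

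For each occurrence of a literal $\lambda$ in a clause, we add one demand $R(t_1,\dots,t_k)$. Let $P$ be the branch for the truth value that makes $\lambda$ false, and let $Q$ be the branch for this occurrence. If $f(i)=p$, let $t_i$ be a new vertex subdividing $P$. If $f(i)=q$, let $t_i$ be a new vertex subdividing $Q$. Otherwise, let $t_i=f(i)$. We say that this demand \emph{uses} the bundles of $P$ and $Q$. Every bundle is used by at most three demands.

An edge set \emph{breaks} a bundle if it meets all of its branches.

\begin{lemma}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if some minimal edge cut breaks no bundle.
\end{lemma}

\begin{proof}
Given a satisfying assignment, choose the corresponding branch for every variable and the branch of one true literal for every clause. Delete all edges of the other branches. For each demand, at least one of its branches $P,Q$ is not chosen, so the terminals on that branch become isolated. The demand is satisfied by (S3) and monotonicity. The deleted set thus contains a minimal cut, which breaks no bundle.

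Conversely, suppose that a cut breaks no bundle, and choose an intact branch in each bundle. This gives a truth assignment and one literal in each clause. If a chosen literal were false, both branches of its demand would be intact. The terminals of this demand would then be partitioned as in $\pi(F)$, contrary to (S1). Hence the assignment satisfies $\varphi$.
\end{proof}

\begin{lemma}\label{lem:small}
A minimal edge cut that breaks a bundle has at most $3+9k^2$ edges.
\end{lemma}

\begin{proof}
Let $M$ be such a cut, and fix a bundle that it breaks. We select a subset $M'\subseteq M$. First, select one edge of $M$ from each branch of this bundle. Deleting these edges partitions the terminals of every demand not using the bundle as in $\pi(F-e)$, for some edge $e$ of $F$. By (S2), all these demands are satisfied.

At most three demands remain. For each of them and each pair of its terminals separated by $M$, also select a minimal subset of $M$ separating that pair. Such a subset is empty or is a bond of $G$. A bond lies in a single block, and a bond of a bundle has at most three edges. By monotonicity, $M'$ now satisfies the remaining demands as well. Hence $M=M'$, and the bound follows.
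\end{proof}

\begin{theorem}\label{thm:hard}
If a monotone requirement $R$ has a double switch, then minimal edge $\{R\}$-cuts cannot be enumerated in output-polynomial time unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
If $\varphi$ is unsatisfiable, Lemmas~\ref{lem:sat} and~\ref{lem:small} show that there are at most $(|E|+1)^{3+9k^2}$ minimal cuts. An output-polynomial algorithm then halts within a fixed polynomial number of steps. Run it for that many steps. If it has not halted, $\varphi$ is satisfiable. Otherwise, we decide satisfiability by inspecting its output and applying Lemma~\ref{lem:sat}.
\end{proof}

By the same argument, an output-quasi-polynomial algorithm would solve every problem in NP in quasi-polynomial time. In this sense, these problems are harder than the enumeration of minimal hypergraph transversals.

\section{The dichotomy for arbitrary languages}\label{sec:dichotomy}

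We now remove the assumption of monotonicity. Bodirsky and K\'ara proved that an equality language is NP-complete unless it has a constant unary or an injective binary polymorphism. In terms of partitions, their result reads as follows.

\begin{theorem}[\cite{BK}]\label{thm:BK}
Suppose that some requirement in $\Gamma$ lacks the partition with one block and that some requirement in $\Gamma$ is not closed under meets. Then it is NP-complete to decide whether a set of demands over $\Gamma$ has a satisfying coloring.
\end{theorem}

We say that $\Gamma$ \emph{defines} a requirement $R'$ if $R'$ is equivalent to a conjunction of demands over $\Gamma$ with existentially quantified auxiliary variables. In that case, we can replace each demand of type $R'$ by this conjunction, using new isolated vertices for the auxiliary variables. The cuts do not change, so hardness for $\{R'\}$ carries over to $\Gamma$.

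The following lemma is a variant of a result of Bodirsky, Chen and Pinsker~\cite{BCP}. We include a direct proof.

\begin{lemma}\label{lem:nonneg}
Suppose that some requirement in $\Gamma$ lacks the partition with one block and that some $R\in\Gamma$ is closed under meets but not negative. Then $\Gamma$ defines $\mathrm{NAE}_4$ or $\mathrm{OR}_2$.
\end{lemma}

\begin{proof}
Take a maximal member of a requirement that lacks the partition with one block, and identify the variables within each of its blocks. There remain at least two variables, and the requirement now says that they are pairwise distinct. Quantifying all but two of them defines $\ne$.

Since $R$ is closed under meets, it has a least member. Since it is not negative, some partition outside $R$ lies between this member and another one. Move from the least member to that partition by merging two blocks at a time, and consider the first step leaving $R$. We obtain $\pi\in R$ and $\sigma\notin R$ such that $\sigma$ merges two blocks $x,y$ of $\pi$ and lies below a member of $R$. Let $\theta$ be the least member of $R$ above $\sigma$.

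Identify the variables within each block of $\pi$, so that the blocks become variables. Giving them distinct colors satisfies $R$, and so does coloring them according to $\theta$. Moreover, $x=y$ forces all equalities of $\theta$. Since $\theta\ne\sigma$, there are two cases.

Suppose first that the block of $\theta$ containing $x,y$ contains another variable $z$. Quantifying the other variables gives a relation $R_1(x,y,z)$ in which $x=y$ implies $z=x$. It holds when its arguments are all distinct and when they are all equal. Therefore
\[
\exists z,z'\quad R_1(x_1,x_2,z)\land R_1(x_3,x_4,z')\land z\ne z'
\]
fails exactly when $x_1=x_2=x_3=x_4$. It defines $\mathrm{NAE}_4$.

Otherwise, a different block of $\theta$ contains two variables $z,z'$. Quantifying the other variables gives a relation $R_2(x,y,z,z')$ in which $x=y$ implies $z=z'$. It holds when its arguments are all distinct and when $x=y\ne z=z'$. The formula
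\[
\exists z,z',z''\quad R_2(x_1,x_2,z,z')\land R_2(x_3,x_4,z',z'')\land z\ne z''
\]
fails if $x_1=x_2$ and $x_3=x_4$. In every other case, it can be satisfied using colors not taken by $x_1,\dots,x_4$. It defines $\mathrm{OR}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), one color satisfies all demands, so the empty set is the only minimal cut. In case (b), consider each demand of type $R$. Merge the terminals that the least member of $R$ forces to be equal, keeping all edges, and replace $R$ by $R^*$. This does not change the cuts, and Theorem~\ref{thm:algo} applies.

Suppose that neither (a) nor (b) holds. If some requirement is not closed under meets, we use Theorem~\ref{thm:BK}. An instance without edges has one minimal cut if its demands are satisfiable and none otherwise, so an output-polynomial algorithm gives $\mathrm P=\mathrm{NP}$.

We may thus assume that all requirements are closed under meets. If one of them is not negative, then $\Gamma$ defines $\mathrm{NAE}_4$ or $\mathrm{OR}_2$ by Lemma~\ref{lem:nonneg}. If all are negative, then some $R^*$ has a double switch, and $\Gamma$ defines $R^*$ by repeating variables. In both cases, $\Gamma$ defines a monotone requirement with a double switch. Theorem~\ref{thm:hard} gives hardness for edge cuts, and the reduction at the end of Section~\ref{sec:prelim} gives hardness for node cuts.
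\end{proof}

\section{Minimal Steiner multicuts and requirement cuts}\label{sec:apps}

We finally evaluate the condition for the problems named in the introduction. The following observation suffices.

\begin{lemma}\label{lem:rank}
Let $(F,f)$ be a double switch of a requirement of arity $k$. Then each of $a,p,q,d$ carries an index, and so do $b$ and $c$ if they are distinct. In particular, $k\ge4$ and $\pi(F)$ has at most $k-3$ blocks.
\end{lemma}

\begin{proof}
If a leaf of $F$ carried no index, deleting its edge would not change $\pi(F)$, contrary to (S1) and (S2). The nodes $p$ and $q$ carry indices by (S1) and (S3). Thus $\pi(F)$ has a block of size at least four or two blocks of size at least three.
\end{proof}

Consequently, every language of monotone requirements of arity at most three is tractable.

\begin{proof}[Proof of Theorems~\ref{thm:steiner} and~\ref{thm:req}]
Let $R$ consist of the partitions of $[k]$ with at least $\rho$ blocks. It is monotone and lacks the partition with one block. If it has a double switch, then $\pi(F-e)\in R$ has at most $k-2$ blocks by Lemma~\ref{lem:rank}, so $\rho\le k-2$.

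Conversely, suppose that $\rho\le k-2$, and let $b=c$. Place one index at each of $p,q,d$ and at each of $\rho-2$ isolated nodes. Place the remaining $k-\rho-1\ge1$ indices at $a$. Then $\pi(F)$ has $\rho-1$ blocks, and each operation in (S2) and (S3) produces $\rho$ blocks. This is a double switch, and Theorem~\ref{thm:req} follows from Theorem~\ref{thm:main}.

Steiner multicuts are the case $\rho=2$. The language consisting of the cases $k=2$ and $k=3$ satisfies (b), while $k=4$ is hard. For $k=4$, the graph constructed in Section~\ref{sec:hard} is a single series of bundles and hence series-parallel.
\end{proof}

The boundary does not depend on arity alone. For example, $\mathrm{OR}_2$ is hard, so disjunctive multicuts are hard for lists of two pairs. In contrast, the conjunction of $\mathrm{OR}_2$ over all three pairings of four terminals is tractable. Indeed, by Lemma~\ref{lem:rank}, a double switch of this requirement would have $b=c$ and one index at each of $a,p,q,d$. Deleting the edge $pb$ would leave two blocks of size two, which the requirement forbids.

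Our algorithm stores all solutions found so far, and the degree of its running time grows with the arity. We have not determined which of the tractable languages admit polynomial delay. This remains open even for ordinary multicuts.

\begin{thebibliography}{99}

\bibitem{BCP} M.~Bodirsky, H.~Chen, and M.~Pinsker.
The reducts of equality up to primitive positive interdefinability.
\emph{J. Symbolic Logic}, 75(4):1249--1292, 2010.

\bibitem{BK} M.~Bodirsky and J.~K\'ara.
The complexity of equality constraint languages.
\emph{Theory Comput. Syst.}, 43(2):136--158, 2008.

\bibitem{BEGK} E.~Boros, K.~Elbassioni, V.~Gurvich, and L.~Khachiyan.
Generating maximal independent sets for hypergraphs with bounded edge-intersections.
In \emph{Proc. LATIN}, 2004.

\bibitem{Brosse} C.~Brosse, O.~Defrain, K.~Kurita, V.~Limouzy, T.~Uno, and K.~Wasa.
On the hardness of inclusion-wise minimal separators enumeration.
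arXiv:2308.15444, 2023.

\bibitem{EG} T.~Eiter and G.~Gottlob.
Identifying the minimal transversals of a hypergraph and related problems.
\emph{SIAM J. Comput.}, 24(6):1278--1304, 1995.

\bibitem{FK} M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{J. Algorithms}, 21(3):618--628, 1996.

\bibitem{GMO} H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Trans. Softw. Eng.}, 2(3):227--231, 1976.

\bibitem{JYP} D.~S. Johnson, M.~Yannakakis, and C.~H. Papadimitriou.
On generating all maximal independent sets.
\emph{Inf. Process. Lett.}, 27(3):119--123, 1988.

\bibitem{KBBEGM} L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni, V.~Gurvich, and K.~Makino.
Generating cut conjunctions in graphs and related problems.
\emph{Algorithmica}, 51(3):239--263, 2008.

\bibitem{KPRT} P.~N. Klein, S.~A. Plotkin, S.~Rao, and \'E.~Tardos.
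Approximation algorithms for Steiner and directed multicuts.
\emph{J. Algorithms}, 22(2):241--269, 1997.

\bibitem{KKW} Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{KK} K.~Kurita and Y.~Kobayashi.
Efficient enumerations for minimal multicuts and multiway cuts.
arXiv:2006.16222, 2020.

\bibitem{LLR} E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time algorithms.
\emph{SIAM J. Comput.}, 9(3):558--565, 1980.

\bibitem{NR} V.~Nagarajan and R.~Ravi.
Approximation algorithms for requirement cut on graphs.
\emph{Algorithmica}, 56(2):198--213, 2010.

\bibitem{OW} G.~Osipov and M.~Wahlstr\"om.
Parameterized complexity of equality MinCSP.
arXiv:2305.11131, 2023.

\bibitem{Tovey} C.~A. Tovey.
A simplified NP-complete satisfiability problem.
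\emph{Discrete Appl. Math.}, 8(1):85--89, 1984.

\end{thebibliography}
\end{document}
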